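\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\tn}[1]{\|#1\|_{\mathbb{T}}}
\DeclareMathOperator{\dist}{dist}

\title{A SHORT PROOF OF QUANTITATIVE WEAK MIXING\\
FOR INTERVAL EXCHANGE TRANSFORMATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Avila, Forni and Safaee that twisted Birkhoff sums of Lipschitz functions admit a power saving for interval exchange transformations which are not of rotation class, outside a set of parameters of positive Hausdorff codimension. The exclusion of parameters is reduced to one first moment estimate, for a sum over the carries that can occur when multiples of the return times are rounded to integers. Cancellation in the twisted sums comes from the connectedness of the interval. Apart from classical facts, the only input is Forni's theorem that the second Lyapunov exponent is positive. We also recover the dichotomy between polynomial and logarithmic decay of the Ces\`aro averages of correlations.
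\end{abstract}

\tableofcontents

\section{Introduction}

Cut $I=[0,1)$ into $d$ half-open intervals $I_\alpha$ of lengths $\lambda_\alpha$, and reorder them by an irreducible permutation $\pi$. The resulting map $T=T_{\lambda,\pi}$ is an \emph{interval exchange transformation} (IET). Its parameter $\lambda$ ranges over the open simplex $\Delta=\{\lambda\in\R_+^d:\sum\lambda_\alpha=1\}$. One says that $\pi$ is \emph{of rotation class} if its Rauzy class contains a rotation.

No IET is mixing \cite{Kat}. After work of Katok and Stepin \cite{KS} and of Veech \cite{Ve}, Avila and Forni \cite{AF} proved that almost every IET is weakly mixing unless $\pi$ is a rotation. Avila and Leguil \cite{AL}, building on \cite{AD}, showed that the exceptions have positive Hausdorff codimension. Polynomial rates for typical translation flows are due to Bufetov and Solomyak \cite{BS1,BS2} and to Forni \cite{F2}. For IETs, where the roof function cannot be varied, rates were obtained by Avila, Forni and Safaee \cite{AFS}.

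Their proof is the only one we know. It extends the branching argument of \cite{AF}, whose scheme also underlies the recent qualitative results of \cite{So,AAFHS}. It combines this with large deviation and dimension theorems for fast decaying cocycles, and with the theory of exponential sums for $S$-adic systems. The purpose of this paper is to prove the same results without these tools.

Write $e(s)=e^{2\pi i s}$ and $\|f\|_L=\|f\|_\infty+\mathrm{Lip}(f)$, and put
\[
S_N(f,\theta,x)=\sum_{n=0}^{N-1}e(n\theta)f(T^nx).
\]
The spectral measure $\sigma_f$ on $\R/\Z$ is defined by $\int e(n\theta)\,d\sigma_f(\theta)=\langle f\circ T^n,f\rangle$. The main result is \cite[Theorem 1.1]{AFS}.

\begin{thm}\label{main}
Suppose that $\pi$ is not of rotation class. There are $\gamma>0$, depending only on $d$, and a set $\mathcal E\subset\Delta$ of Hausdorff dimension less than $d-1$, such that each $\lambda\in\Delta\setminus\mathcal E$ admits a constant $C_\lambda$ with the following property. For all Lipschitz $f$, all $0<t<1$ and all $\theta\in[t,1-t]$,
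\begin{align}
|S_N(f,\theta,x)|&\le C_\lambda\|f\|_L\,t^{-\gamma}N^{1-\gamma} &&(x\in I,\ N\ge1),\label{eq:main}\\
\sigma_f([\theta-r,\theta+r])&\le C_\lambda\|f\|_L^2\,t^{-2\gamma}r^{2\gamma} &&(0<r\le1/2).\label{eq:spec}
\end{align}
If $f$ has zero average, both bounds hold for every $\theta\in\R$, without the powers of $t$.
\end{thm}

In particular $\sigma_f$ has lower local dimension at least $2\gamma$ at every $\theta\ne0$, and also at $0$ when $f$ has zero average. The last sentence of the theorem leads at once to the decay of correlations, for which \cite{AFS} needed further results on the Teichm\"uller flow.

\begin{thm}\label{corr}
For $\pi$ and $\lambda$ as in Theorem~\ref{main}, Lipschitz $f$ of zero average, $g\in L^2(I)$ and $N\ge1$,
\[
\frac1N\sum_{n=0}^{N-1}|\langle f\circ T^n,g\rangle|^2\le C_\lambda\|f\|_L\|f\|_2\|g\|_2^2\,N^{-\gamma}.
\]
\end{thm}

The other half of the dichotomy of \cite{AFS} follows with little extra work.

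\begin{thm}\label{rot}
Suppose that $\pi$ is of rotation class. For almost every $\lambda$ there are $C_\lambda,c_\lambda>0$ such that the following hold for all $N\ge2$.
\begin{enumerate}
\item[(a)] If $\pi$ is not a rotation, the bound of Theorem~\ref{corr} holds with $(\log N)^{-1/6}$ in place of $N^{-\gamma}$.
\item[(b)] There is a Lipschitz function $f\neq0$, depending on $N$, with
\[
\frac1N\sum_{n=0}^{N-1}\Big|\langle f\circ T^n,f\rangle-\big|\textstyle\int f\big|^2\Big|^2\ge c_\lambda\|f\|_L^4(\log N)^{-8}.
\]
\end{enumerate}
\end{thm}

Here is the idea. Renormalization produces vectors of return times $h_i=A_ih_{i-1}$, and one must show that, for all $\theta$ at once, $\theta h_i$ is often far from $\Z^d$. Round $\theta h_i$ to $K_i\in\Z^d$ and call $k_i=K_i-A_iK_{i-1}$ the \emph{carry}. If the carries are prescribed, then $\theta$ disappears from the problem, and the matrices $A_i$ tend to push $K_i$ away from the line $\R h_i$. But $K_i$ stays within $1/2$ of that line, so the expansion has to be undone by nonzero carries. A weighted sum over all sequences of carries makes this argument uniform in $\theta$.

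Several ingredients are borrowed. Coding a real parameter by its carries is the method of Erd\H{o}s and Kahane \cite{Er,Kah}, brought to this subject by Bufetov and Solomyak, and the weighted sum is a mixture of supermartingales in the manner of Robbins \cite{Ro}. From \cite{AF} we take the use of a negative power of the distance to a line, the lower bound for that distance after a jump to another lattice point, and the loops in Lemma~\ref{trans}. Lemma~\ref{tail} is known \cite{AGY} and is proved by Kerckhoff's method \cite{Ker}. Lemma~\ref{dim} is a variant of a covering argument in \cite{AD}. The product in Theorem~\ref{veech} is that of \cite{BS1,BS2}, and the passage from twisted sums to correlations follows \cite{AFS}. Our contribution is the proof of Theorem~\ref{excl} by a single expectation, and the direct proof of Theorem~\ref{veech}.

\subsection{Structure of the paper}

Section~\ref{sec:pre} sets up Rauzy induction and states the theorem of Forni, which is also an input of \cite{AF} and \cite{AFS}. Section~\ref{sec:excl} carries out the exclusion of parameters. Section~\ref{sec:veech}, which is deterministic, bounds twisted sums in terms of the vectors $\theta h_i$. The theorems above are deduced in Section~\ref{sec:der}.

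\section{Preliminaries}\label{sec:pre}

We use the sup norm $|\cdot|$ on $\R^d$ and the associated operator norm $\|\cdot\|$. The distance from a number or a vector $v$ to the integer lattice is $\tn{v}$. We write $\one=(1,\dots,1)$, and $\PP$ for normalized Lebesgue measure on $\Delta$.

\subsection{Renormalization algorithm}

The facts in this subsection are classical; see \cite{Vi}. We view $\pi$ as two orderings, the top and bottom rows, of an alphabet $\mathcal A$ with $d$ letters. A step of Rauzy induction compares the letters at the ends of the two rows. The one with the longer interval is the \emph{winner} $\alpha$, and the other is the \emph{loser} $\beta$. The length $\lambda_\alpha$ is replaced by $\lambda_\alpha-\lambda_\beta$, and $\beta$ is moved, in the row that it ends, to the place just after $\alpha$. The new data describe the first return map of $T$ to a shorter interval. The possible steps are the arrows of a finite strongly connected graph, whose vertices form the Rauzy class. At some vertex, the last letter of the top row is the first letter of the bottom row.

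To an arrow we attach the matrix which adds coordinate $\alpha$ to coordinate $\beta$. To a path $\pp$ we attach the product $B_\pp\in SL(d,\Z)$ of these matrices, with later arrows on the left. The parameters whose induction begins with $\pp$ form an open simplex, the \emph{cylinder} $\Delta_\pp=\{\lambda'B_\pp:\lambda'\in\R_+^d\}\cap\Delta$.

For $\lambda=\lambda'B_\pp$ in this cylinder, the induced map exchanges intervals $I'_\alpha$ of lengths $\lambda'_\alpha$. The return time on $I'_\alpha$ is the \emph{height} $h_\alpha$, where $h=B_\pp\one$; note that $|h|=\|B_\pp\|$. The \emph{floors} $T^jI'_\alpha$, $0\le j<h_\alpha$, are intervals which partition $I$. Those with a given $\alpha$ form a \emph{tower} of \emph{mass} $\lambda'_\alpha h_\alpha$. Before it returns, $I'_\alpha$ visits the intervals $I_\beta$ in an order that depends only on $\pp$ and $\alpha$, with $(B_\pp)_{\alpha\beta}$ visits to $I_\beta$. These $d$ itineraries are the \emph{words} of $\pp$. If the coordinates of $\lambda$ are rationally independent, then the induction never stops, all heights tend to infinity, and $T$ is minimal.

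The vector of masses maps $\Delta_\pp$ affinely onto $\Delta$. Hence
\begin{equation}\label{eq:mass}
\text{given any initial path, the vector of masses is uniformly distributed on }\Delta.
\end{equation}

Finally, define $\omega_\alpha\in\R^d$ by
\[
(\omega_\alpha)_\beta=[\beta\text{ comes after }\alpha\text{ in the top row}]-[\beta\text{ comes after }\alpha\text{ in the bottom row}],
\]
where brackets denote indicators. These vectors span a space $H(\pi)$ whose dimension is twice the \emph{genus} of $\pi$, and $B_\pp H(\pi)=H(\pi')$ if $\pp$ leads from $\pi$ to $\pi'$. The genus is one exactly when $\pi$ is of rotation class.

\subsection{Blocks and their distribution}

\begin{lemma}\label{loop}
There are a loop $\qq$ at $\pi$ and a connected bipartite graph on two copies of $\mathcal A$ such that, for each edge $(\alpha,\beta)$, every word of $\qq$ contains the two-letter word $\alpha\beta$.
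\end{lemma}

\begin{proof}
Take $\lambda$ with rationally independent coordinates, and join $\alpha$ to $\beta$ when $TI_\alpha$ meets $I_\beta$. By irreducibility the partitions $\{TI_\alpha\}$ and $\{I_\beta\}$ of $I$ have no common interior endpoint, so the graph is connected. By minimality, every sufficiently long orbit segment visits all the nonempty intervals $I_\alpha\cap T^{-1}I_\beta$. Thus a long initial segment of the path of $\lambda$ has the required words. Extend it to a loop; the new words are concatenations of the old ones.
\end{proof}

Fix $\qq$ and put $Q=\|B_\qq\|$. A positive vector is \emph{balanced} if the ratios of its coordinates are at most $Q$. Since $B_\qq$ has positive integer entries, it maps positive vectors to balanced ones.

Given $L\ge1$, cut the path of $\lambda$ into consecutive \emph{blocks}, each block being the shortest piece that contains $L$ disjoint copies of $\qq\qq$. Let $A_i$ be the matrix of the $i$-th block, and let $h_0=\one$ and $h_i=A_ih_{i-1}$. Every block is a loop at $\pi$ ending with $\qq\qq$. Therefore $h_i$ is balanced, all entries of $A_i$ are at least $d$, and
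\begin{equation}\label{eq:basic}
\min_\alpha(h_i)_\alpha\ge2|h_{i-1}|,\qquad \|A_i\|\ge4,\qquad \|A_i^{-1}\|\le d\|A_i\|^{d-1}\le\|A_i\|^d .
\end{equation}
By \eqref{eq:mass}, given the first $i$ blocks, the normalized length vector has density $\lambda\mapsto\prod_\alpha(h_i)_\alpha/\langle\lambda,h_i\rangle^d$ with respect to $\PP$. So
\begin{equation}\label{eq:dist}
\text{given the first $i$ blocks, the normalized length vector has density in }[Q^{-d},Q^d].
\end{equation}

\begin{lemma}\label{tail}
Almost surely all blocks are finite. There are $\eta,C_0>0$ such that $\EE\|A_1\|^\eta\le C_0^L$ for every $L$.
\end{lemma}

\begin{proof}
By \eqref{eq:dist} we may assume that $L=1$. We claim that there are $R>1$ and $p_0>0$ with the following property: given any initial path, with largest height $U$, the induction runs through $\qq\qq$ before any height exceeds $RU$ with conditional probability at least $p_0$. An arrow at most doubles the largest height. So, applying the claim when the heights first exceed $(2R)^j$, for $j=0,1,\dots$, we get $\PP(\|A_1\|>(2R)^j)\le(1-p_0)^j$, and the lemma follows.

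To prove the claim, call a letter \emph{tall} if its height is at least $U$, and \emph{short} otherwise. Suppose that at some moment there is a short letter and all heights are $O(U)$. Take a shortest path to a vertex where a short letter ends a row. Only tall letters compete along it. By \eqref{eq:mass}, $\alpha$ beats $\beta$ with probability $h_\beta/(h_\alpha+h_\beta)$, so this path is followed with probability bounded below.

At its end, again by \eqref{eq:mass}, all masses are at least $1/(2d^2)$ with probability at least $1/2$. From then on, until the arrow that creates a new tall letter, every winner is short. Indeed, a short winner stays at the end of its row, while a short letter that loses to a tall one becomes tall. During this time the tall letters keep their lengths, and their masses stay at most $1$, so their heights grow by a factor of at most $2d^2$.

Thus, with probability bounded below, a new letter becomes tall while all heights are still $O(U)$. After fewer than $d$ such rounds all letters are tall. A fixed path ending with $\qq\qq$ is then followed with probability bounded below.
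\end{proof}

\subsection{Lyapunov exponents}

For an arbitrary starting vertex $\pi$, let $B^{(k)}$ be the matrix of the first $k$ arrows, and set
\[
F=F(\lambda,\pi)=\Big\{w\in\R^d:\ \limsup_{k\to\infty}\frac{\log|B^{(k)}w|}{\log\|B^{(k)}\|}\le0\Big\}.
\]
This subspace is equivariant: $B_\pp F(\lambda'B_\pp,\pi)=F(\lambda',\pi')$ for a path $\pp$ from $\pi$ to $\pi'$. Moreover $F\subset\lambda^\perp$ almost surely. Indeed, at the end of a block the heights are balanced, so
$|\langle\lambda,w\rangle|=|\langle\lambda',B^{(k)}w\rangle|\le Q|B^{(k)}w|/\|B^{(k)}\|$.

\begin{thm}[Forni \cite{F1}]\label{forni}
If the genus is at least two, there is $c_0>0$ such that for almost every $\lambda$:
\begin{enumerate}
\item[(a)] $F\cap H(\pi)$ has codimension at least two in $H(\pi)$;
\item[(b)] $|B^{(k)}w|\ge\|B^{(k)}\|^{c_0}\dist(w,F)$ for all $w\in\R^d$ and all $k\ge k_0(\lambda)$.
\end{enumerate}
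\end{thm}

This is the usual statement, with the time parametrization removed. The Zorich acceleration of the induction is a log-integrable cocycle over an ergodic absolutely continuous probability measure \cite{Zo}, and $F$ is its space of vectors with nonpositive exponent. Part (a) says that the second exponent on $H(\pi)$ is positive. Part (b) is Oseledets' theorem on $\R^d/F$, with $c_0$ any number below the ratio of the least positive exponent to the largest. Passing from Zorich times to all $k$ costs a factor $\|B^{(k)}\|^{o(1)}$.

\subsection{Hausdorff dimension}

\begin{lemma}\label{dim}
Let $\delta,C_1>0$. For each $n\ge1$, let $G_n$ be a union of cylinders $\Delta_\pp$ with $\|B_\pp\|\le e^{C_1n}$, such that $\PP(G_n)\ge1-2e^{-\delta n}$. Then $\limsup_n(\Delta\setminus G_n)$ has Hausdorff dimension less than $d-1$.
\end{lemma}

\begin{proof}
A cylinder is determined by its matrix, so $G_n$ is a union of at most $e^{C_2n}$ simplices, for some constant $C_2$. Cover $\Delta$ by a grid of cubes of side $r_n=e^{-(C_2+\delta)n}$. The boundary of $\Delta$, and that of each of these simplices, meets $O(r_n^{2-d})$ cubes. Any other cube that meets $\Delta\setminus G_n$ is contained in it. So $\Delta\setminus G_n$ is covered by
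\[
O\big(e^{C_2n}r_n^{2-d}+e^{-\delta n}r_n^{1-d}\big)=O\big(e^{-\delta n}r_n^{1-d}\big)
\]
cubes. The series $\sum_ne^{-\delta n}r_n^{s+1-d}$ converges for $s>d-1-\delta/(C_2+\delta)$.
\end{proof}

\section{Exclusion of parameters}\label{sec:excl}

Throughout this section the genus is at least two. Our goal is the following.

\begin{thm}\label{excl}
There are $L\ge1$ and $\delta,C_1>0$ with the following property. For every $n\ge1$ there is a union $G_n$ of cylinders of $n$ blocks, with $\PP(G_n)\ge1-2e^{-\delta n}$, on which $|h_n|\le e^{C_1n}$ and
\[
\#\{0\le i<n:\ \tn{\theta h_i}\ge\delta\}\ge\delta n\qquad\text{for every $\theta$ with }\tn{\theta}\ge2^{-n/4}.
\]
\end{thm}

We first show that a long block is likely to expand any given plane. Let $\mathcal V$ be the compact set of $2$-planes in $\R^d$ that contain a balanced vector. For $V\in\mathcal V$ put
\[
s(V,\lambda)=\min\{\dist(w,F(\lambda,\pi)):\ w\in V,\ |w|=1\}.
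\]

\begin{lemma}\label{trans}
$\sup_{V\in\mathcal V}\PP(s(V,\cdot)\le\epsilon)\to0$ as $\epsilon\to0$.
\end{lemma}

\begin{proof}
Since $s$ is continuous in $V$, Fatou's lemma gives
\begin{equation}\label{eq:usc}
\PP(s(V,\cdot)=0)\ge\limsup_j\PP(s(V_j,\cdot)\le\epsilon_j)\qquad\text{if }V_j\to V,\ \epsilon_j\to0.
\end{equation}
So if the lemma fails, some $V\in\mathcal V$ meets $F$ nontrivially with positive probability. By L\'evy's zero-one law, the conditional probability of this event given the first $n$ blocks (with $L=1$) tends to $1$ for some $\lambda$. By equivariance and \eqref{eq:dist}, the corresponding planes $V_n=A_n\cdots A_1V\in\mathcal V$ satisfy $\PP(s(V_n,\cdot)=0)\to1$. By \eqref{eq:usc}, a limit of these planes meets $F$ nontrivially almost surely.

By equivariance, this last property passes to the image of the plane under any path. We thus obtain a vertex $\pi'$ whose last top letter $\alpha_0$ is first in the bottom row, and a plane $V$ containing a positive vector, such that for almost every $\lambda$
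\[
B_\pp V\cap F(\lambda,\pi')\ne\{0\}\qquad\text{for all loops $\pp$ at }\pi'.
\]
In particular, $W=F+V$ satisfies $\dim W/F\le1$.

Consider the following loops at $\pi'$. In the first, $\alpha_0$ beats each other letter once. For $\alpha\ne\alpha_0$, let $\alpha_0$ win until $\alpha$ ends the bottom row, then let $\alpha$ beat once each letter after it in the top row, and then let $\alpha_0$ win until we are back at $\pi'$. As $-\omega_{\alpha_0}$ is the indicator of the letters other than $\alpha_0$, the matrices of these loops are
\[
\tau_{\alpha_0}z=z-z_{\alpha_0}\omega_{\alpha_0},\qquad
\tau_\alpha z=z-(z_{\alpha_0}+z_\alpha)\,\omega_{\alpha_0}+z_\alpha\omega_\alpha .
\]
For each $\alpha\in\mathcal A$ choose $z\in V\setminus\{0\}$ with $\tau_\alpha z\in F$. Almost surely $z_\alpha\ne0$, because $\tau_\alpha(V\cap\{z_\alpha=0\})$ is a fixed line and $F\subset\lambda^\perp$. Now $\tau_\alpha z-z\in W$. For $\alpha=\alpha_0$ this gives $\omega_{\alpha_0}\in W$, and then it gives $\omega_\alpha\in W$ for all $\alpha$. Hence $H(\pi')\subset W$, contrary to Theorem~\ref{forni}(a).
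\end{proof}

For $\rho>0$, an invertible matrix $A$, a positive vector $h$ and $K\in\R^d$, put
\[
\varphi(A,h,K)=\Big(\frac{\dist(K,\R h)}{\dist(AK,\R Ah)}\Big)^{\rho}\quad\text{if }K\notin\R h,
\qquad \varphi(A,h,K)=\frac1{16}\quad\text{otherwise}.
\]

\begin{prop}\label{expand}
There are $L$ and $\rho$ such that, for all $i\ge1$ and $K\in\R^d$, the expectation of $\varphi(A_i,h_{i-1},K)$ given the first $i-1$ blocks is at most $1/16$.
\end{prop}

\begin{proof}
By \eqref{eq:dist} it is enough to arrange that $\EE\,\varphi(A_1,h,K)\le Q^{-d}/16$ for all balanced $h$ and all $K\notin\R h$. Let $V$ be the plane spanned by $h$ and $K$. If $A_1$ expands all vectors of $V$ by a factor of at least $m$, then $\varphi\le m^{-\rho}$. By \eqref{eq:basic} we can always take $m=\|A_1\|^{-d}$.

By Lemma~\ref{trans}, we have $k_0(\lambda)\le L$ and $s(V,\lambda)\ge2^{-c_0L/2}$ outside a set of measure at most $\epsilon_L$, where $\epsilon_L\to0$ does not depend on $V$. Since $\|A_1\|\ge2^L$, Theorem~\ref{forni}(b) allows $m=2^{c_0L/2}$ outside that set.

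Let $\rho=\kappa/L$, with $L\ge2d\kappa/\eta$. The inequalities of Cauchy--Schwarz and Jensen, with Lemma~\ref{tail}, give
\[
\EE\,\varphi\le2^{-c_0\kappa/2}+\epsilon_L^{1/2}\big(\EE\|A_1\|^{2d\kappa/L}\big)^{1/2}\le2^{-c_0\kappa/2}+\epsilon_L^{1/2}C_0^{d\kappa/\eta}.
\]
Choose $\kappa$ large, and then $L$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{excl}]
Fix $L$ and $\rho$ as in Proposition~\ref{expand}.

\smallskip
\emph{Step 1: a sum over all carries.} Let $\mu(k)=(1+|k|)^{-\sigma}$, with $\sigma$ so large that $\sum_{k\in\Z^d}\mu(k)\le2$. Given $k_1,\dots,k_n\in\Z^d$, define $K_0=0$ and $K_i=A_iK_{i-1}+k_i$. Put
\[
Z_n=\sum_{k_1,\dots,k_n\in\Z^d}\ \prod_{i=1}^n\mu(k_i)\,\varphi(A_i,h_{i-1},K_{i-1}).
\]
In each term, $K_{i-1}$ depends only on the first $i-1$ blocks. Successive conditioning gives $\EE Z_n\le(2/16)^n$, and therefore
\begin{equation}\label{eq:Z}
\PP(Z_n>4^{-n})\le2^{-n}.
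\end{equation}

\emph{Step 2: the term belonging to a frequency.} Let $2^{-n/4}\le|\theta|\le1/2$. Write $\theta h_i=K_i+v_i$ with $K_i\in\Z^d$, $|v_i|\le1/2$ and $K_0=0$. The carries are
\[
k_i=K_i-A_iK_{i-1}=A_iv_{i-1}-v_i .
\]
Let $J=\{1\le i\le n:k_i\ne0\}$ and $D_i=\dist(K_i,\R h_i)\le1/2$. We claim that for $i\in J$
\begin{equation}\label{eq:carry}
\mu(k_i)\ge\|A_i\|^{-\sigma},\qquad |v_{i-1}|\ge\frac1{2\|A_i\|},\qquad D_i\ge\frac1{6\|A_i\|^d}.
\end{equation}
The first two bounds follow from $1\le|k_i|\le\|A_i\||v_{i-1}|+1/2$ and $\|A_i\|\ge4$. For the third, take $\theta'$ with $|\theta'h_i-K_i|=D_i$. Then $|\theta-\theta'||h_i|\le1/2+D_i$, and $|h_{i-1}|\le|h_i|/2$. The integer vector $A_i^{-1}K_i$ differs from $K_{i-1}$, so
\[
\tfrac12\le|\theta h_{i-1}-A_i^{-1}K_i|\le|\theta-\theta'||h_{i-1}|+\|A_i^{-1}\|D_i\le\tfrac14+\big(\tfrac12+\|A_i\|^d\big)D_i .
\]
This proves \eqref{eq:carry}.

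As long as all carries vanish we have $K_i=0$, which forces $2^i|\theta|\le1/2$. Hence $J$ has a least element $j\le n/4$. Write $\varphi_i=\varphi(A_i,h_{i-1},K_{i-1})$. For $i\le j$ we have $\varphi_i=1/16$. For $i\ge j$ we have $D_i>0$, by \eqref{eq:carry} and the invertibility of the matrices. So for $i>j$,
\[
\varphi_i=(D_{i-1}/D_i')^\rho,\qquad\text{where }D_i'=\dist(A_iK_{i-1},\R h_i).
\]
If $i\notin J$, then $D_i'=D_i$. If $i\in J$, then $D_i'\le|A_iv_{i-1}|\le\|A_i\|/2\le\|A_i\|^{d+2}D_i$. Also $D_j/D_n\ge\|A_j\|^{-(d+2)}$. The product of the $\varphi_i$ therefore telescopes. With $\sigma'=\sigma+\rho(d+2)$ we obtain
\[
Z_n\ge\prod_{i=1}^n\mu(k_i)\varphi_i\ge16^{-j}\prod_{i\in J}\|A_i\|^{-\sigma'}\ge2^{-n}\prod_{i\in J}\|A_i\|^{-\sigma'}.
\]
Put $a=(\log2)/(2\sigma')$. We have shown that if $Z_n\le4^{-n}$, then for every such $\theta$
\begin{equation}\label{eq:many}
\sum_{i\in J}\log\|A_i\|\ge2an .
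\end{equation}

\emph{Step 3: large matrices contribute little.} By Lemma~\ref{tail} we can choose $M\ge4$ such that
$1+Q^d\,\EE\big[\|A_1\|^\eta;\ \|A_1\|>M\big]\le e^{\eta a/2}$.
Let $Y_n$ be the sum of $\log\|A_i\|$ over those $i\le n$ with $\|A_i\|>M$. By \eqref{eq:dist} we have $\EE e^{\eta Y_n}\le e^{\eta an/2}$, so
\begin{equation}\label{eq:Y}
\PP(Y_n>an)\le e^{-\eta an/2}.
\end{equation}

Let $G_n=\{Z_n\le4^{-n},\ Y_n\le an\}$, an event determined by the first $n$ blocks. On $G_n$ we have $|h_n|\le M^ne^{an}$. By \eqref{eq:many}, at least $an/\log M$ indices $i\in J$ satisfy $\|A_i\|\le M$. For each of them, \eqref{eq:carry} gives $\tn{\theta h_{i-1}}=|v_{i-1}|\ge1/(2M)$. Together with \eqref{eq:Z} and \eqref{eq:Y}, this proves the theorem for small $\delta$.
\end{proof}

\section{Quantitative Veech criterion}\label{sec:veech}

In this section the genus and $L$ are arbitrary. Put $c=1/(4d^2Q^4)$.

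\begin{thm}\label{veech}
Suppose that the first $n$ blocks of $\lambda$ are defined, and let $0\le m\le n$ and $\|f\|_L\le1$. Then for all $\theta$, $x$ and $N$,
\begin{equation}\label{eq:veech}
|S_N(f,\theta,x)|\le2|h_n|+2^{-m}N+N\prod_{m<i\le n}\big(1-c\tn{\theta h_i}^2\big).
\end{equation}
If $\theta=0$ and $f$ has zero average, the product can be replaced by $2(1-c)^{n-m}$.
\end{thm}

\begin{proof}
By \eqref{eq:basic}, the floors after $m$ blocks have length at most $2^{-m}$. Replace $f$ by its average on each of these floors. This preserves $\int f$ and the bound $|f|\le1$, and changes $S_N$ by at most $2^{-m}N$. At any later stage of the induction, with heights $h$, the twisted average over a tower,
\[
u_\alpha=h_\alpha^{-1}S_{h_\alpha}(f,\theta,y),\qquad y\in I'_\alpha,
\]
does not depend on $y$. An orbit segment consists of complete passages through the towers of stage $n$, and at most two incomplete ones. So it suffices to bound $\max_\alpha|u_\alpha|$ after $n$ blocks by the product in \eqref{eq:veech}.

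Put $z_\alpha=e(\theta h_\alpha)$. Suppose that the induction now follows a path whose word for the letter $\nu$ is $\beta_1\cdots\beta_r$. The new heights and averages are
\begin{equation}\label{eq:rec}
h'_\nu=\sum_{j=1}^rh_{\beta_j},\qquad h'_\nu u'_\nu=\sum_{j=1}^rz_{\beta_1}\cdots z_{\beta_{j-1}}\,h_{\beta_j}u_{\beta_j}.
\end{equation}
Thus $\max|u_\alpha|$ never increases. We show that the last copy of $\qq$ in a block multiplies it by at most $1-c\tn{\theta h'}^2$, where $h'=B_\qq h$. That copy is preceded by another, so $h$ is balanced and $|h'|\le Q^2\min_\alpha h_\alpha$.

By homogeneity, assume that $\max|u_\alpha|=|u_{\beta_0}|=1$. Let $\epsilon$ be the maximum of $|u_\alpha-z_\alpha u_\beta|$ over the edges $(\alpha,\beta)$ of the graph of Lemma~\ref{loop}. Label the left vertex $\alpha$ by $\bar z_\alpha u_\alpha$ and the right vertex $\beta$ by $u_\beta$. Adjacent labels differ by at most $\epsilon$. The graph is connected, so any two labels differ by at most $2d\epsilon$. Hence for every $\alpha$,
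\[
4\tn{\theta h_\alpha}\le|1-z_\alpha|\le|u_{\beta_0}-u_\alpha|+|u_\alpha-z_\alpha u_{\beta_0}|\le4d\epsilon ,
\]
and so $\tn{\theta h'}\le Q\tn{\theta h}\le dQ\epsilon$.

For an edge $(\alpha,\beta)$ that attains $\epsilon$, the parallelogram law gives $|u_\alpha+z_\alpha u_\beta|\le2-\epsilon^2/4$. Therefore
\[
|h_\alpha u_\alpha+z_\alpha h_\beta u_\beta|\le h_\alpha+h_\beta-\tfrac14\epsilon^2\min(h_\alpha,h_\beta).
\]
Every word of $\qq$ contains $\alpha\beta$. So, up to a common phase, these two terms occur in each sum \eqref{eq:rec}. It follows that $|u'_\nu|\le1-\epsilon^2/(4Q^2)\le1-c\tn{\theta h'}^2$ for all $\nu$, which proves \eqref{eq:veech}.

If $\theta=0$, then \eqref{eq:rec} expresses each $u'_\nu$ as a convex combination of the $u_\beta$. For the last copy of $\qq$ in a block, all the weights are at least $Q^{-2}\ge c$. So each block multiplies the diameter of $\{u_\alpha\}$ by at most $1-c$. Finally, $0=\int f=\sum_\alpha\lambda'_\alpha h_\alpha u_\alpha$ is a convex combination of the $u_\alpha$, so $\max|u_\alpha|$ is at most that diameter.
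\end{proof}

\begin{rmk}
The proof uses only that $f$ is bounded and that its oscillation on each floor is at most a constant times the length of the floor. So Theorem~\ref{main} also holds with the weak Lipschitz norm used in \cite{AFS}.
\end{rmk}

\section{Derivation of the main results}\label{sec:der}

Constants denoted by $C_\lambda$ may change from line to line. Small frequencies are handled by cutting the sum into pieces of length $\ell$ and freezing the phase on each piece. For $|f|\le1$ this gives
\begin{equation}\label{eq:cut}
|S_N(f,\theta,x)|\le\frac N\ell\sup_y|S_\ell(f,0,y)|+2\pi N\ell\tn{\theta}+\ell .
\end{equation}

\subsection{Upper bound outside the rotation class}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $L$, $\delta$, $C_1$ and $G_n$ from Theorem~\ref{excl}. By Lemma~\ref{dim}, the set $\mathcal E=\limsup(\Delta\setminus G_n)$ has dimension less than $d-1$. Fix $\lambda\notin\mathcal E$, and suppose first that $\int f=0$ and $\|f\|_L\le1$.

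For large $N$, apply Theorem~\ref{veech} with $n=\lfloor(\log N)/(2C_1)\rfloor$ and $m=\lfloor\delta n/2\rfloor$. Then $\lambda\in G_n$ and $|h_n|\le\sqrt N$. If $\tn{\theta}\ge2^{-n/4}$, at least $\delta n/2-1$ factors of the product are at most $1-c\delta^2$. If $\theta=0$, the last assertion of Theorem~\ref{veech} applies. So there is $\gamma_1\in(0,1/2)$, independent of $\lambda$, such that for all $N\ge1$
\[
|S_N(f,\theta,x)|\le C_\lambda N^{1-\gamma_1}\qquad\text{if }\theta=0\text{ or }\tn{\theta}\ge N^{-\gamma_1}.
\]
For the remaining $\theta$, use \eqref{eq:cut} with $\ell=\lceil N^{\gamma_1/2}\rceil$. With $\gamma=\gamma_1^2/2$ we obtain
\begin{equation}\label{eq:unif}
\sup_{\theta,x}|S_N(f,\theta,x)|\le C_\lambda\|f\|_LN^{1-\gamma}\qquad\text{whenever }\textstyle\int f=0 .
\end{equation}
There are finitely many permutations of $d$ letters, so $\gamma$ can be chosen to depend only on $d$.

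For $\theta\in[t,1-t]$ we have $|S_N(1,\theta,x)|\le\min(N,1/t)\le t^{-\gamma}N^{1-\gamma}$. Writing a general $f$ as a constant plus a function of zero average gives \eqref{eq:main}.

For the spectral bounds, let $N=\lfloor1/(2r)\rfloor\ge1/(4r)$. Then $|\sum_{n<N}e(n\xi)|\ge2N/\pi$ for $|\xi|\le r$, so
\[
\frac{4N^2}{\pi^2}\,\sigma_f([\theta-r,\theta+r])\le\int\Big|\sum_{n<N}e(n(\xi-\theta))\Big|^2d\sigma_f(\xi)=\|S_N(f,-\theta,\cdot)\|_2^2 .
\]
Now \eqref{eq:main}, applied at $1-\theta$, gives \eqref{eq:spec}, and \eqref{eq:unif} gives its uniform version.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{corr}]
By the spectral theorem, $\langle f\circ T^n,g\rangle=\int e(n\theta)\,d\sigma_{f,g}(\theta)$ for a complex measure of total variation at most $\|f\|_2\|g\|_2$. Hence
\begin{equation}\label{eq:corr}
\sum_{n<N}|\langle f\circ T^n,g\rangle|^2=\int\langle S_N(f,-\theta,\cdot),g\rangle\,d\overline{\sigma_{f,g}}(\theta)\le\|f\|_2\|g\|_2^2\sup_{\theta,x}|S_N(f,\theta,x)|,
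\end{equation}
and \eqref{eq:unif} concludes the proof.
\end{proof}

\subsection{Upper bound in the rotation class}

Let $\pi$ be of rotation class, and fix a path $\pp$ from a rotation to $\pi$. Then $T$ is the first return map to $I$, with bounded return times, of a rotation $R(x)=x+\Lambda\vartheta$ of the circle $\R/\Lambda\Z$, where $\Lambda\ge1$. The number $\vartheta$ is a nonconstant linear function of the normalization of $\lambda B_\pp$, so it is Lebesgue typical for almost every $\lambda$. For such $\vartheta$, Koksma's inequality and Khinchin's bound on the discrepancy \cite[Chapter 2]{KN} give
\begin{equation}\label{eq:DK}
\Big|\sum_{j<\ell}\psi(R^jx)-\frac\ell\Lambda\int\psi\Big|\le C_\lambda\mathrm{Var}(\psi)\log^2(\ell+1)
\end{equation}
for all $\psi$ of bounded variation, all $x$ and all $\ell\ge1$.

\begin{proof}[Proof of Theorem~\ref{rot}(a)]
We first check that $\one\notin H(\pi)$. The antisymmetric matrix with rows $\omega_\alpha$ has rank two. If $\one$ were in its image, its entries would have the form $y_\beta-y_\alpha$. They lie in $\{0,\pm1\}$, so $y$ would take exactly two values. Then $\pi$ would swap two groups of letters and keep the order within each, that is, it would be a rotation.

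By \cite[\S5]{Ve}, the space $H(\pi)^\perp$ is spanned by a family of vectors $b\in\{0,\pm1\}^d$ with $\langle b,\one\rangle\in\{0,\pm1\}$, and this family is permuted by the transposed matrices of loops. So for every $i$ one of these vectors satisfies $\langle b,h_i\rangle=\pm1$, whence $\tn{\theta h_i}\ge\tn{\theta}/d$.

Take $L=1$. By Lemma~\ref{tail}, \eqref{eq:dist} and the Borel--Cantelli lemma, there is $C_1$ such that almost surely $|h_n|\le e^{C_1n}$ for all large $n$. Let $\int f=0$ and $\|f\|_L\le1$. Theorem~\ref{veech}, with $n=\lfloor(\log N)/(2C_1)\rfloor$ and $m=\lfloor n/2\rfloor$, gives
\[
|S_N(f,\theta,x)|\le C_\lambda N\exp\big(-c'\tn{\theta}^2\log N\big)
\]
for some $c'>0$. This is $O(N(\log N)^{-1/6})$ if $\tn{\theta}\ge(\log N)^{-2/5}$. For smaller $\theta$, apply \eqref{eq:DK} to $f$ extended by zero, to get $|S_\ell(f,0,y)|\le C_\lambda\log^2(\ell+1)$. Then \eqref{eq:cut} with $\ell=\lceil(\log N)^{1/5}\rceil$ gives the same bound. We conclude by \eqref{eq:corr}.
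\end{proof}

\subsection{Lower bound in the rotation class}

\begin{proof}[Proof of Theorem~\ref{rot}(b)]
Let $\ell_n(x)$ be the $n$-th return time of $x\in I$ to $I$ under $R$. Applying \eqref{eq:DK} to the indicator of $I$, we get $|\ell_n(x)-\Lambda n|\le X$ for $0\le n<N$, where $X=C_\lambda\log^2N$. By Dirichlet's theorem there is an integer $1\le k\le100X$ with $\tn{k\vartheta}\le1/(100X)$. Since $\vartheta$ is irrational, enlarging $C_\lambda$ ensures that $k\ge\Lambda$.

Let $f(x)=e(kx/\Lambda)$ on $I$. Then $f(T^nx)=e(k\vartheta\ell_n(x))f(x)$. For each $n<N$, the factor $e(k\vartheta\ell_n(x))$ lies within $2\pi/100$ of a number of modulus one that does not depend on $x$. So $|\langle f\circ T^n,f\rangle|\ge0.9$, while $|\int_If|\le1/\pi$. Every term of the sum in Theorem~\ref{rot}(b) is therefore at least $1/2$. Since $\|f\|_L\le C_\lambda\log^2N$, the result follows.
\end{proof}

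\end{document}
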